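\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\arr}[1]{\overrightarrow{#1}}
\newcommand{\eps}{\varepsilon}

\title{$\pi/2$-Angle Yao Graphs are $(3+\sqrt2)$-Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the stretch factor of the Yao graph $Y_4$ is at most
$3+\sqrt2\approx4.414$, down from the previous bound of about $16.54$.
We also raise the lower bound from about $3.83$ to $4.067$.
\end{abstract}

\section{Introduction}
Fix a finite set $V$ of points in the plane, called \emph{nodes}. The
horizontal and vertical lines through a node $p$ bound four quadrants
$Q_1(p),\dots,Q_4(p)$, numbered counterclockwise from the upper right, each
containing its clockwise bounding ray. The \emph{Yao graph} $Y_4$~\cite{Yao}
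has an edge $\arr{pz}$ from $p$ to a nearest node $z$ in each quadrant of $p$
that contains a node, with arbitrary choices in case of ties. We call $p$ the
\emph{tail} and $z$ the \emph{head}. Paths may use an edge in either direction,
and $d(p,q)$ denotes the Euclidean length of a shortest path from $p$ to $q$.
The graph is a \emph{$t$-spanner} if $d(p,q)\le t|pq|$ for all nodes $p,q$, and
the least such $t$ is its \emph{stretch factor}.

Four is the smallest number of cones for which Yao graphs have bounded stretch
factor; see~\cite{Barba} for the other cases. Bose et al.~\cite{BDD} were the
first to prove a bound for $Y_4$. Their preprint states $8(29+23\sqrt2)$, and
the journal version gives $8\sqrt2(26+23\sqrt2)\approx662$. Damian and
Nelavalli~\cite{DN} reduced this to about $54.62$, and Bose, Hill, Smid and
Tuttle~\cite{BHST} to $13+5/\sqrt2\approx16.54$. The best lower bound,
$3.8285$, is due to Bakhshesh and Farshi~\cite{BF}. Here we show that the
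worst-case stretch factor of $Y_4$ lies between $4.067$ and $3+\sqrt2<4.415$.
These bounds are less than $9\%$ apart, but we do not determine the exact value.

Unlike~\cite{BDD,DN}, we do not pass through an auxiliary graph in the
$L_\infty$ metric. We do borrow two ideas from~\cite{BDD}: greedy paths that
stop on leaving a rectangle, and the fact that edges in the same quadrant do not
cross, a variant of which drives Lemma~\ref{lem:short}. The use of induction
with a bound that is linear in the horizontal and vertical distances comes from
Bonichon et al.~\cite{BGHP}, and appears also in~\cite{DN}.

Section~\ref{sec:empty} treats pairs of nodes that span an empty rectangle.
Section~\ref{sec:over} extends this to all pairs and already gives a stretch
factor below $4.53$. In Section~\ref{sec:euclid} we sharpen the bound to
$3+\sqrt2$. Section~\ref{sec:lower} contains the lower bound, whose numerical
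data are in the appendix.

\section{$Y_4$: Empty Rectangles}
\label{sec:empty}
The goal of this section is to show that two nodes spanning an empty rectangle
are joined by a short path, unless both of their edges leave the rectangle
through its long sides.

A small counterclockwise rotation of $V$ preserves distances and membership in
quadrants. We may therefore assume that no two nodes share a coordinate. All our
statements then remain valid under scaling and under the symmetries of the
square, which we use freely.

Write $p=(x_p,y_p)$, $w(p,q)=|x_p-x_q|$ and $h(p,q)=|y_p-y_q|$. The pair $pq$ is
\emph{wide} if $w(p,q)\ge h(p,q)$ and \emph{tall} if $h(p,q)\ge w(p,q)$. Let
$R(p,q)$ be the open axis-parallel rectangle with diagonal $pq$. The pair is
\emph{empty} if $R(p,q)$ contains no node. The endpoints of an edge always form
an empty pair.

The \emph{edge of $p$ toward $q$} is the edge $\arr{pz}$ in the quadrant of $p$
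that contains $q$. It \emph{overshoots $q$ vertically} if $h(p,z)>h(p,q)$, and
\emph{horizontally} if $w(p,z)>w(p,q)$. It cannot do both, since $|pz|\le|pq|$.
Set
\[
\kappa=1+\sqrt2,\qquad \tau=\kappa+2=3+\sqrt2,\qquad
\gamma(p,q)=\min\{w(p,q)+\kappa h(p,q),\ \kappa w(p,q)+h(p,q)\}.
\]
An empty pair $pq$ is \emph{good} if $d(p,q)\le\gamma(p,q)$, and \emph{bad}
otherwise. Every edge is good. Since $\gamma$ is the minimum of two linear
functions, a sequence of good pairs from $p$ to $q$ that is monotone in both
coordinates yields $d(p,q)\le\gamma(p,q)$.

Let $p$ be left of $q$, and let $o$ be the corner $(x_p,y_q)$ of $R(p,q)$. The
\emph{left staircase} from $p$ to $q$ consists of $p$, $q$, and the nodes
$c\in R(p,q)$ for which $R(c,o)$ contains no node. The \emph{right staircase} is
defined in the same way with $o=(x_q,y_p)$. Listed from left to right, the nodes
of a staircase are monotone in both coordinates. Two consecutive nodes $c,c'$
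form a \emph{step} $cc'$, always written with $c$ on the left.

We need two elementary facts.

\begin{proposition}
\label{prop:root}
If $0\le h\le w$, then $\sqrt{w^2+h^2}\le w+(\sqrt2-1)h$.
\end{proposition}
This holds because the left side is convex in $h$, with equality at $h=0$ and
$h=w$.

\begin{proposition}
\label{prop:box}
If $cc'$ is a step of a staircase with corner $o$, then no node lies in the
interior of the bounding box of $\{o,c,c'\}$. In particular, $cc'$ is empty.
\end{proposition}
Indeed, if the interior contained nodes, the one closest to $o$ would be a node
of the staircase between $c$ and $c'$.

\begin{lemma}
\label{lem:good}
Let $pq$ be an empty wide pair. If the edge of $p$ toward $q$ does not overshoot
$q$ vertically, then $pq$ is good. The same holds with ``tall'' and
``horizontally''.
\end{lemma}
\begin{proof}
We prove both statements by induction on $\max\{w(p,q),h(p,q)\}$. Let $p=(0,0)$
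and $q=(w,h)$ with $0<h\le w$, and let $\arr{pz}$ be the edge toward $q$. We may
assume $z\ne q$, so $x_z>w$ and $0<y_z<h$. By Proposition~\ref{prop:root},
\[
x_z\le|pz|\le w+(\sqrt2-1)h .
\]
Let $cc'$ be a step of the left staircase from $q$ to $z$, of width $\alpha$ and
height $\beta$. Both are smaller than $w$, so the inductive hypothesis applies
to $cc'$. Suppose that $cc'$ is bad.

If $cc'$ is tall, the edge of $c'$ toward $c$ overshoots $c$ horizontally. Its
head is left of $q$ by Proposition~\ref{prop:box}, and hence left of $p$,
because $pq$ is empty. Its length then exceeds
$x_{c'}\ge w+\alpha\ge\beta+\alpha\ge|cc'|$, which is impossible.

If $cc'$ is wide, the edge of $c$ toward $c'$ overshoots $c'$ vertically. Its
head is below $z$ by Proposition~\ref{prop:box}, and hence below $p$, because
$pz$ is empty. Its length then exceeds $y_c$. But $|pc|\ge|pz|\ge x_z$ gives
\[
y_c^2\ge x_z^2-x_c^2\ge 2w\alpha\ge2\alpha^2\ge|cc'|^2,
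\]
which is again impossible.

So all steps are good, and $d(z,q)\le h+\kappa(x_z-w)\le2h$. Adding $|pz|$ gives
$d(p,q)\le w+\kappa h=\gamma(p,q)$.
\end{proof}

Lemma~\ref{lem:good} and Proposition~\ref{prop:box} together describe the bad
steps of a staircase.

\begin{lemma}
\label{lem:bad}
Let $cc'$ be a bad step of a staircase from $p$ to $q$.
\begin{itemize}
\item Left staircase: if $cc'$ is wide, the edge of $c$ toward $c'$ overshoots
$q$ vertically. If $cc'$ is tall, the edge of $c'$ toward $c$ ends left of $p$,
at a height between $y_c$ and $y_{c'}$.
\item Right staircase: if $cc'$ is wide, the edge of $c'$ toward $c$ overshoots
$p$ vertically. If $cc'$ is tall, the edge of $c$ toward $c'$ ends right of $q$,
at a height between $y_c$ and $y_{c'}$.
\end{itemize}
\end{lemma}

\section{$Y_4$: Edges that Overshoot}
\label{sec:over}
In this section we prove that every pair of nodes, with horizontal and vertical
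distances $w$ and $h$, satisfies
\begin{equation}
d\le\tau\max\{w,h\}+\min\{w,h\}.
\label{eq:H}
\end{equation}
The proof is by induction. In Lemmas~\ref{lem:short}--\ref{lem:over} we fix $L$
and assume~\eqref{eq:H} for all pairs with $\max\{w,h\}<L$. Once
Theorem~\ref{thm:linear} is proved, these lemmas hold with $L=\infty$. Note that
a step of width less than $L$ satisfies $d\le\tau w+h$ if it is wide or good.

\begin{lemma}
\label{lem:short}
Let $\arr{pz}$ be an edge with $z\in Q_1(p)$, and let $u\in Q_2(p)$ be a node
below $z$ with $w(u,z)<L$. Then every tall step of the right staircase from $u$
to $z$ is good. Consequently $d(u,c)\le\tau w(u,c)+h(u,c)$ for every node $c$ of
this staircase, including $z$.
\end{lemma}
\begin{proof}
Suppose that a tall step $cc'$ is bad, and let $\arr{cg}$ be the edge given by
Lemma~\ref{lem:bad}. Then $g\in Q_4(z)\cap Q_1(p)$. The node $c$ is above $p$
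and not in $R(p,z)$, so $c\in Q_2(p)$. Both $p-c$ and $g-z$ point down and to
the right, so
\[
(|cg|^2-|cz|^2)+(|pz|^2-|pg|^2)=2\langle p-c,\,g-z\rangle>0 .
\]
This contradicts $|cg|\le|cz|$ and $|pz|\le|pg|$.
\end{proof}

\begin{lemma}
\label{lem:cross}
Let $\arr{pz}$ and $\arr{qv}$ be edges such that $q,z\in Q_1(p)$, $z,v\in
Q_2(q)$, and $v$ is left of $p$. Suppose that $w(p,q)\le L$, that $h(p,q)\le
w(p,q)/\sqrt8$, and that either $pq$ is empty or $|pz|\ge2h(p,q)$. Then
\[
d(p,q)\le(\tau-1)w(p,q)+h(p,q).
\]
\end{lemma}
\begin{proof}
Let $p=(0,0)$, $q=(1,Y)$, $z=(x,Y+\Delta)$ and $v=(-e,Y+t)$. From $|pz|\le|pq|$
we get $Y+\Delta\le\sqrt{1+Y^2}$, so $\Delta\le1$. From $|qv|\le|qz|$ we get
\begin{equation}
(1+e)^2+t^2\le(1-x)^2+\Delta^2\le2,
\label{eq:qv}
\end{equation}
so $t<\Delta$ and $e<1/2$.

\paragraph{Case 1:} $y_v\le1$. We claim that every tall step $cc'$ of the right
staircase from $v$ to $p$ is good. Otherwise Lemma~\ref{lem:bad} gives an edge
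$\arr{cg}$ with $g\in Q_1(p)$ and $y_g<y_c$. Since $x_c<0<x_g$, the inequality
$|cg|\le|cp|$ implies
\[
|pg|^2<2y_cy_g .
\]
Hence $x_g<y_c\le1$. As $qv$ is empty, $g$ must be below $q$, so $g\in R(p,q)$.
Then $pq$ is not empty, so $|pz|\ge2Y$. Also $y_c<y_z\le|pz|$. Thus
$|pg|^2<2y_cY\le|pz|^2$, contradicting the choice of $z$.

The claim gives $d(p,v)\le\tau e+Y+t$. By Cauchy--Schwarz and~\eqref{eq:qv},
$\tau(1+e)+t\le\sqrt2\sqrt{\tau^2+1}$. Therefore
\[
d(p,q)\le d(p,v)+|qv|\le Y+\sqrt2\bigl(\sqrt{\tau^2+1}+1\bigr)-\tau<Y+3.41<Y+\tau-1 .
\]

\paragraph{Case 2:} $y_v>1$. Then $\Delta-t<\sqrt{9/8}-1<1/16$.
By~\eqref{eq:qv},
\[
e+x\le(e+x)(2+e-x)\le\Delta^2-t^2<1/8 .
\]
So $d(z,v)\le(\tau+1)/8$ by~\eqref{eq:H}, and
$d(p,q)\le\sqrt{9/8}+(\tau+1)/8+\sqrt2<3.2<\tau-1$.
\end{proof}

Let $\arr{pz}$ be an edge pointing to the right. We say that it \emph{serves} a
node $c$ if, for $u=p$ or for $u=z$, the node $c$ is not left of $u$ and
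\[
d(u,c)\le\tau w(u,c)-h(u,c).
\]
In particular, it serves $z$. The minus sign will allow us to pass bounds from
$p$ and $z$ on to $c$, whichever way $c$ lies vertically.

\begin{lemma}
\label{lem:step}
Let $\arr{pz}$ be an edge with $z\in Q_1(p)$, and let $t\in Q_1(p)\cap Q_4(z)$
be a node with $w(p,t)\le L$. For the left staircase from $z$ to $t$, one of the
following holds.
\begin{enumerate}
\item[(a)] Some step $cc'$ is wide and bad, and $c$ is served. The head of the
edge of $c$ toward $c'$ is also served, if it is above $p$.
\item[(b)] The node $t$ is served, and all steps are good.
\item[(c)] The node $t$ is served, $h(p,t)\le w(p,t)/2$, and
$d(p,t)\le(\tau-\frac14)w(p,t)-h(p,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p=(0,0)$. Let $q$ be the right endpoint of the last bad tall step, or $q=z$
if there is none. We first show that a node $c\in Q_4(q)\cup\{q\}$ is served
whenever $y_c>0$ and $d(q,c)\le\gamma(q,c)$.

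\paragraph{Case 1:} $q=z$. If $zc$ is wide, then
$\gamma(z,c)\le\tau w(z,c)-h(z,c)$ and we are done. Otherwise
$y_z-y_c>x_c-x_z>0$. The inequality $|pc|\ge|pz|$ reads
\[
(x_c-x_z)(x_c+x_z)\ge(y_z-y_c)(y_z+y_c),
\]
so $y_z+y_c\le x_c+x_z$. It also gives $y_z\le x_c+y_c$. Adding these, we get
$2y_z\le2x_c+x_z$. Hence
\[
d(p,c)\le(x_z+y_z)+\kappa(x_c-x_z)+(y_z-y_c)\le\tau x_c-y_c .
\]

\paragraph{Case 2:} $q\ne z$. Scale so that $q=(1,Y)$, and put $\Delta=y_z-Y$.
By Lemma~\ref{lem:bad}, the edge $\arr{qv}$ in $Q_2(q)$ ends left of $z$ and
below $z$. Since $pz$ is empty, $v$ is left of $p$. The tall step ending at $q$
has length at most $\sqrt2\Delta$, so $1<|qv|\le\sqrt2\Delta$. From
$(Y+\Delta)^2\le1+Y^2$ we get $2Y\Delta\le1-\Delta^2<1/2$. Thus $Y<1/\sqrt8$ and
$|pz|\ge\Delta>2Y$. Lemma~\ref{lem:cross} gives
$d(p,q)\le\tau-1+Y\le\tau-\frac14-Y$. Adding
$d(q,c)\le\kappa(x_c-1)+(Y-y_c)$, we obtain
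\begin{equation}
d(p,c)\le(\tau-\tfrac14)x_c-y_c,\qquad y_c\le x_c/2 .
\label{eq:gain}
\end{equation}

Now follow good steps from $q$ as far as possible, to a node $c$. If $c=t$, we
have (b) in Case~1, and (c) in Case~2 by~\eqref{eq:gain}. Otherwise the next
step is bad, and it is wide by the choice of $q$. Both $c$ and the head of its
edge in $Q_4(c)$ are reached from $q$ by a monotone sequence of good pairs, so
(a) holds.
\end{proof}

The next lemma is the main tool of this section.

\begin{lemma}
\label{lem:over}
Suppose that the edge $\arr{pz}$ of $p$ toward $t$ overshoots $t$ vertically,
and that $w(p,t)\le L$. Then for every node $a$,
\[
d(a,t)\le\max_{u\in\{p,z\}}\bigl(d(a,u)+\tau w(u,t)-h(u,t)\bigr).
\]
\end{lemma}
\begin{proof}
Let $M$ be the right side, and assume that $p$ is left of $t$. Call a node $u$
with $x_p\le x_u\le x_t$ \emph{safe} if $d(a,u)+\tau w(u,t)-h(u,t)\le M$. We
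must show that $t$ is safe. By the triangle inequality for $h$, if an edge with
safe endpoints serves a node that is not right of $t$, then that node is safe.

Among the edges toward $t$ that overshoot $t$ vertically and have safe
endpoints, choose the one $\arr{p'z'}$ with the rightmost tail. By symmetry,
$p'$ is below $t$. Apply Lemma~\ref{lem:step} to $\arr{p'z'}$ and $t$. In
outcomes (b) and (c), $t$ is safe.

In outcome (a), $c$ is safe, and by Lemma~\ref{lem:bad} its edge $\arr{cg}$
toward $t$ overshoots $t$ vertically. If $g$ is above $p'$, it is served and
hence safe. If $g$ is below $p'$, then Lemma~\ref{lem:short}, applied to
$\arr{cg}$ and $p'$, gives $d(p',g)\le\tau w(p',g)+h(p',g)$. Since
$h(g,t)=h(p',g)+h(p',t)$, again $g$ is safe. This contradicts the choice of
$p'$, because $c$ is right of $p'$.
\end{proof}

The \emph{greedy path} from $a$ toward $b$ starts at $a$ and follows edges
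toward $b$, stopping at the first head that is not in $R(a,b)$. Its last edge
either ends at $b$ or overshoots $b$ in exactly one direction.

\begin{theorem}
\label{thm:linear}
If the last edge of the greedy path from $a$ toward $b$ does not overshoot $b$
horizontally, then $d(a,b)\le\tau w(a,b)+h(a,b)$. If it does not overshoot $b$
vertically, then $d(a,b)\le w(a,b)+\tau h(a,b)$. In particular,
\eqref{eq:H} holds for all pairs.
\end{theorem}
\begin{proof}
Use induction on $L=\max\{w(a,b),h(a,b)\}$. By symmetry it suffices to prove the
first statement. The greedy path is monotone, so each of its nodes $u$ satisfies
$d(a,u)\le w(a,u)+h(a,u)$. If the path ends at $b$, we are done. Otherwise its
last edge overshoots $b$ vertically, and both endpoints $u$ of this edge satisfy
\[
d(a,u)+\tau w(u,b)-h(u,b)\le\tau w(a,b)+h(a,u)-h(u,b)\le\tau w(a,b)+h(a,b).
\]
Now apply Lemma~\ref{lem:over}.
\end{proof}

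By Cauchy--Schwarz, Theorem~\ref{thm:linear} bounds the stretch factor by
$\sqrt{\tau^2+1}<4.53$.

\section{$Y_4$: the Euclidean Bound}
\label{sec:euclid}
Here we remove the term $\min\{w,h\}$ from~\eqref{eq:H} for pairs that are
nearly horizontal or nearly vertical. Let $\eps=1/6$. For a wide pair of width
$w$ and height $h$, define
\[
N=\max\{\tau w,\ (\tau-\eps)w+(1+\eps)h\},
\]
and for a tall pair exchange $w$ and $h$. Since
$(\tau-\eps)^2+(1+\eps)^2<19.41<\tau^2$, we have $N(p,q)\le\tau|pq|$. We will
show that $d\le N$ for all pairs.

Throughout the section, suppose that this fails, and let $ab$ be a
counterexample with $\max\{w(a,b),h(a,b)\}$ smallest. We will find an edge
pointing up that makes the route above $ab$ long, and then show that a route
below $ab$ is short.

Let $a=(0,0)$ and $b=(1,s)$ with $0<s\le1$. Put $B=N(a,b)$, $f(c)=d(a,c)$,
$w_c=w(c,b)$ and $h_c=h(c,b)$. Thus $f(b)>B$, where
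\begin{equation}
B\ge\tau,\qquad B\ge\tau+s-\eps(1-s)\ge1+\tau s .
\label{eq:B}
\end{equation}
If $0\le x_c<1$ and $ac$ is wide, minimality gives $f(c)\le N(a,c)$, and so
\begin{equation}
f(c)\le B-\min\{\tau w_c,\ (\tau-\eps)w_c+(1+\eps)(s-|y_c|)\}.
\label{eq:min}
\end{equation}
Call a node $c$ \emph{cheap} if $x_c\ge0$ and $f(c)\le\tau x_c+|y_c|$.

\begin{lemma}
\label{lem:facts}
(i) If $c$ is cheap and left of $b$, then
$f(c)\le B-\tau w_c+h_c+\eps(w_c+h_c)$.

(ii) If $c\in R(a,b)$ and $d(c,b)\le\gamma(c,b)$, then $h_c>2w_c$.
\end{lemma}
\begin{proof}
(i) If $ac$ is wide, use~\eqref{eq:min} and $|y_c|\le s+h_c$. If $ac$ is tall,
then $1-w_c\le|y_c|\le s+h_c$, so $1-s\le w_c+h_c$. The claim follows from
$f(c)\le\tau-\tau w_c+s+h_c$ and~\eqref{eq:B}.

(ii) If $ac$ is tall, \eqref{eq:H} gives
$f(b)\le(x_c+\tau y_c)+(w_c+\kappa h_c)\le1+\tau s\le B$. If $ac$ is wide and
$h_c\le2w_c$, then~\eqref{eq:min} gives $f(c)\le B-\kappa w_c-h_c$, and again
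$f(b)\le B$. Both contradict $f(b)>B$.
\end{proof}

Let $p_0$ be the tail of the last edge of the greedy path from $a$ toward $b$,
so that $f(p_0)\le x_{p_0}+y_{p_0}$. This edge overshoots $b$ vertically, since
otherwise Theorem~\ref{thm:linear} gives $f(b)\le1+\tau s\le B$. The pair $p_0b$
is wide, since otherwise~\eqref{eq:H} applied to $p_0b$ gives the same bound. We
have three ways to recognize cheap nodes.
\begin{description}
\item[C1] Every node $c\in R(a,b)$ to the right of $p_0$ is cheap. Indeed, the
greedy path from $a$ toward $c$ ends with a vertical overshoot, so
Theorem~\ref{thm:linear} applies.
\item[C2] If an edge points to the right, has its tail right of $a$, and crosses
the line $y=0$, then its head is cheap, by Lemma~\ref{lem:short}.
\item[C3] A node served by an edge with cheap endpoints is cheap.
\end{description}

Call an edge $\arr{pz}$ toward $b$ \emph{admissible} if $x_{p_0}\le x_p<1$, the
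tail $p$ is cheap, the edge overshoots $b$ vertically, and $|pz|\le\sqrt2w_p$.
The last edge of the greedy path is admissible. The head of an admissible edge
is cheap: either C1 or C2 applies, or the edge points away from the line $y=0$
and $f(z)\le f(p)+|pz|$ suffices.

From now on $\arr{pz}$ is the admissible edge with the rightmost tail, and
\[
w=w_p,\qquad h=h_p,\qquad \delta=f(p)+\tau w+h-B .
\]
A wide step $cc'$ left of $b$, or ending at $b$, has length at most
$\sqrt2w_c$. So Lemma~\ref{lem:bad} and the choice of $p$ give the following.
\begin{description}
\item[W] In a left staircase ending at $b$, every wide step whose left endpoint
is cheap and right of $p$ is good.
\end{description}

\begin{lemma}
\label{lem:top}
We have $p\in R(a,b)$, the node $z$ is above $b$, $d(z,b)\le\gamma(z,b)$, and
\[
3h<\delta\le\min\{s,w/6\},\qquad |pz|>0.95w,\qquad w_z>5w/6,\qquad
2(h_z-w_z)\le s .
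\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:step} to $\arr{pz}$ and $b$. Outcome (a) contradicts C3 and
W. In outcome (c), Lemma~\ref{lem:facts}(i) gives
$f(b)\le B+\eps(w+h)-w/4\le B$. So (b) holds, and $d(z,b)\le\gamma(z,b)$.

We need one more estimate, valid when $h_z>w_z$. The inequality $|pz|\le|pb|$
reads $h_z^2+2hh_z\le2ww_z-w_z^2$. The right side is at most $w^2$, so
$h_z\le w$. It is then also at most $2wh_z-h_z^2$, so $h+h_z\le w$. Using
$|pz|\le w+h$, we get
\begin{equation}
d(p,b)\le w+h+h_z+\kappa w_z\le3w-h-h_z+\kappa w_z
\le\tau w-h-\kappa(h_z-w_z).
\label{eq:slack}
\end{equation}

\paragraph{Case 1:} $z\in R(a,b)$. By Lemma~\ref{lem:facts}(ii), $h_z>2w_z$. The
third expression in~\eqref{eq:slack} is then at most $(\tau-1)w-h$. With
Lemma~\ref{lem:facts}(i) and $h\le w$, this gives
$f(b)\le B+\eps(w+h)-w<B$, a contradiction.

\paragraph{Case 2:} $z$ is below $a$. Then $p$ is above $b$, and cheapness gives
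\[
f(z)\le\tau-\tau w_z+h_z-s,\qquad f(p)\le\tau-\tau w+h+s .
\]
If $h_z\le w_z$, the route through $z$ gives $f(b)\le\tau-s$. If $h_z>w_z$, it
gives $f(b)\le\tau-s+2(h_z-w_z)$, while~\eqref{eq:slack} gives
$f(b)\le\tau+s-\kappa(h_z-w_z)$. The average of these two bounds is at most
$\tau$. Either way $f(b)\le B$, a contradiction.

\paragraph{Case 3:} $z$ is above $b$. Let $r=|pz|$, so that $h_z\le r-h$. The
inequality $B<f(p)+r+w_z+\kappa(r-h)$ rearranges to
\begin{equation}
(w-w_z)+(\kappa+1)(w+h-r)<\delta .
\label{eq:fail}
\end{equation}
We have $r\le w+(\sqrt2-1)h$, by Proposition~\ref{prop:root} if $h\le w$ and by
admissibility otherwise. So~\eqref{eq:fail} gives $2h<\delta$. If $p$ were below
$a$, cheapness would give $\delta\le2h-s$. Hence $y_p=s-h\ge0$, and cheapness
with~\eqref{eq:B} gives
\[
\delta\le\tau+s-B\le\min\{s,\eps(1-s)\}.
\]
If $ap$ is tall, then $w\ge1-s$, so $\delta\le\eps w$. If $ap$ is wide,
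\eqref{eq:min} gives $\delta\le\max\{h,\eps w\}$, so again $\delta\le\eps w$.

It follows that $h<w/12$ and $r\le w+h^2/(2w)\le w+h/24$.
Now~\eqref{eq:fail} gives $3h<\delta$, $w_z>w-\delta\ge5w/6$ and
$r>w-\delta/(\kappa+1)>0.95w$. As $h<s$, we have $p\in R(a,b)$. Finally, if
$h_z>w_z$, then~\eqref{eq:slack} gives $f(b)\le B+\delta-\kappa(h_z-w_z)$, so
$\kappa(h_z-w_z)<\delta\le s$.
\end{proof}

We now turn to the route that starts with the edge of $p$ in $Q_4(p)$.

\begin{lemma}
\label{lem:bottom}
There is an edge $\arr{pv}$ with $v\in Q_4(p)$. Its head $v$ is cheap, below $a$
and left of $b$. With $\xi=w(p,v)$,
\[
\xi<\delta,\qquad d(v,b)\le\gamma(v,b),\qquad |pv|+d(v,b)\le\tau w+h-\xi .
\]
\end{lemma}
\begin{proof}
Since $f(b)>B$, we have
\begin{equation}
d(p,b)>\tau w+h-\delta\ge(\tau-\tfrac16)w+h .
\label{eq:far}
\end{equation}
Let $e$ be the leftmost node of $R(p,b)\cup\{b\}$, so that $pe$ is the first
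step of the left staircase from $p$ to $b$. Since $|pe|\ge|pz|>0.95w$ and
$h<w/18$, we have $w(p,e)>0.9w$. All later steps are good. For wide steps this
follows from C1 and W. A tall step has length at most $\sqrt2h$, whereas the
edge in Lemma~\ref{lem:bad} would be longer than $0.9w$. Thus
$d(e,b)\le\kappa w_e+h_e$.

By~\eqref{eq:far}, the wide pair $pe$ is bad. By Lemma~\ref{lem:good}, the edge
$\arr{eq}$ of $e$ toward $p$ ends in $Q_4(p)$. So the edge $\arr{pv}$ exists.
Suppose that $v$ is right of $e$. Then Lemma~\ref{lem:cross}, rotated by $\pi$,
applies to $\arr{eq}$ and $\arr{pv}$. It gives $d(p,b)\le(\tau-1)w+h$, contrary
to~\eqref{eq:far}. So $v$ is left of $e$, and $v$ is cheap by C1 or C2.

Let $S$ be the left staircase from $v$ to $b$. It passes through $e$, and its
steps after $e$ are the good steps found above. Let $c$ precede $e$ on $S$. By
the choice of $e$, the node $c$ is below $p$. Put $X=w(p,c)$, $m=h(p,c)$ and
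$D=h(p,v)$. The node $q$ is not above $c$. Otherwise it would be right of $v$,
because $pv$ is empty, and this would contradict Proposition~\ref{prop:box} for
the step $ce$. Therefore
\[
m\le h(p,q)\le|ep|-h(p,e)\le w .
\]

We claim that all steps of $S$ are good. If $c\ne v$, apply
Lemma~\ref{lem:step}, reflected, to $\arr{pv}$ and $c$. The staircase in that
lemma is the initial part of $S$, so outcome (a) contradicts C3 and W. Hence $c$
is cheap, as it also is when $c=v$. If $ce$ is wide, it is good by W. If $ce$ is
tall, it is good by Lemma~\ref{lem:bad}, because $q$ is not above $c$. So
\[
d(c,b)\le\kappa(w-X)+m+h .
\]
Outcome (c) would now give $d(p,b)\le(\tau-\frac14)w+h$, contrary
to~\eqref{eq:far}. This proves the claim, and $d(v,b)\le\gamma(v,b)$.

Finally, $D\le|pv|\le\sqrt{X^2+m^2}$. Splitting $S$ at $c$ and using
Proposition~\ref{prop:root}, we get
\begin{align*}
|pv|+d(v,b)&\le|pv|+(X-\xi)+\kappa(D-m)+\kappa(w-X)+m+h\\
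&\le(\kappa+1)\sqrt{X^2+m^2}-\sqrt2(X+m)+\kappa w+h-\xi\\
&\le2\max\{X,m\}+\kappa w+h-\xi\ \le\ \tau w+h-\xi .
\end{align*}
Comparing with~\eqref{eq:far} gives $\xi<\delta$. Then $w_v>5w/6$ and
$h_v\le\sqrt2w+h<2w_v$. By Lemma~\ref{lem:facts}(ii), $v\notin R(a,b)$, so $v$
is below $a$.
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
Every pair of nodes satisfies $d\le N$. In particular, $Y_4$ is a
$(3+\sqrt2)$-spanner.
\end{theorem}
\begin{proof}
We continue with the counterexample $ab$. A rotation by $\pi$ exchanges the
roles of $a$ and $b$. So Lemma~\ref{lem:top} also gives an edge $\arr{p'z'}$
pointing down and to the left, with $p'\in R(a,b)$, $y_{p'}<s/3$, $y_{z'}<0$,
and
\begin{equation}
f(z')\le\kappa x_{z'}+|y_{z'}|,\qquad x_{z'}>5x_{p'}/6,\qquad
2(|y_{z'}|-x_{z'})\le s .
\label{eq:mirror}
\end{equation}
Exchanging $a$ and $b$ if necessary, we may assume that $w\le x_{p'}$. Note that
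$p'$ is below $p$, since $y_p>2s/3$.

Take $v$ and $\xi$ from Lemma~\ref{lem:bottom}, and let $D=h(p,v)$. Then
$x_v=1-w+\xi$ and $|y_v|=D+h-s$. We derive two lower bounds from
$f(v)>\tau-d(v,b)$. First, $d(v,b)\le\tau w+h-\xi-D$ and
$2h+(\kappa+1)\xi<(\frac23+\kappa+1)\delta<0.7w$. Hence
\begin{equation}
f(v)>\tau x_v+|y_v|+s-0.7w .
\label{eq:F1}
\end{equation}
As $v$ is cheap, this forces $s<0.7w<w_v$. Second,
$d(v,b)\le\kappa w_v+|y_v|+s$. Hence
\begin{equation}
f(v)>\tau x_v-|y_v|+2w_v-s>\tau x_v-|y_v|+s .
\label{eq:F2}
\end{equation}

\paragraph{Case 1:} $p'$ is left of $p$. If $z'$ is above $v$, apply
Lemma~\ref{lem:short} to $\arr{pv}$ and $z'$. If $z'$ is below $v$, apply it to
$\arr{p'z'}$ and $v$. In both situations $d(z',v)\le\tau w(z',v)+h(z',v)$. In
the first, \eqref{eq:mirror} gives
\[
f(v)\le\tau x_v+|y_v|-2x_{z'}<\tau x_v+|y_v|-5w/3,
\]
contrary to~\eqref{eq:F1}. In the second, it gives
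\[
f(v)\le\tau x_v-|y_v|+2(|y_{z'}|-x_{z'})\le\tau x_v-|y_v|+s,
\]
contrary to~\eqref{eq:F2}.

\paragraph{Case 2:} $p'$ is right of $p$. We claim that
\begin{equation}
f(v)\le\tau x_p+\kappa\xi+|y_v| .
\label{eq:sharp}
\end{equation}
Let $uv$ be the last step of the right staircase from $a$ to $v$. By
Lemma~\ref{lem:short}, applied to $\arr{pv}$ and $a$, the node $u$ is cheap and
all tall steps are good. Also $u$ is left of $p$, because $pv$ is empty. So
\eqref{eq:sharp} holds if $uv$ is good.

Otherwise $uv$ is wide and bad. By Lemma~\ref{lem:bad}, the edge $\arr{vg}$ of
$v$ toward $a$ overshoots $a$ vertically. Its head $g$ is not right of $p$.
Indeed, such a $g$ would lie in $Q_1(p)$, since $pv$ is empty. Then
$|vg|\le|vp|\le D+\xi$ would give $|pg|\le\sqrt2\xi<|pz|$, which is impossible.
Now Lemma~\ref{lem:over}, with target $a$ and distances measured from $v$, gives
\[
f(v)\le\max\{\tau x_v-|y_v|,\ |vg|+\tau x_g-y_g\}.
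\]
The first term is less than $f(v)$, by~\eqref{eq:F2}. The second is at most
$(x_v-x_g)+|y_v|+\tau x_g\le\tau x_p+\xi+|y_v|$. This proves~\eqref{eq:sharp}.

Since $p'\in Q_4(p)\cap R(a,b)$, we have $D\le|pp'|\le\sqrt{w^2+s^2}\le
w+s^2/(2w)$. Adding $d(v,b)\le\kappa(w-\xi)+D+h$ to~\eqref{eq:sharp}, we obtain
\[
f(b)\le\tau+2(D-w)+2h-s\le\tau+\frac{s^2}{w}+2h-s .
\]
If $s\le w/3$, then $s^2/w\le s/3$ and $2h<2s/3$. If $w/3<s<0.7w$, then
$s-s^2/w\ge0.21w>2h$. In both ranges $f(b)\le\tau\le B$, a contradiction.
\end{proof}

\section{$Y_4$: a Lower Bound}
\label{sec:lower}
Our example is built around two nodes $a$ and $b$ at nearly the same height. Up
to scaling and small perturbations, $a=(0,0)$ and $b=(1,0)$. The edge of $a$
toward $b$ ends at $u=(0,1)$. The edges of $u$ and $b$ toward each other cross,
and end at $(\sqrt2,1)$ and $(1,\sqrt2)$. A smaller crossing of the same kind
delays the return from each of these two points. A rotated copy of the whole
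arrangement lies below $ab$.

\begin{theorem}
\label{thm:lower}
There is a set of $28$ nodes for which $Y_4$ has stretch factor greater than
$4.067$.
\end{theorem}
\begin{proof}
For a point $c$, let $\bar c=(10000-x_c,\,1-y_c)$. Let $V$ consist of the $14$
nodes $c$ listed in the appendix and their images $\bar c$, and put $b=\bar a$.
The appendix gives the edges leaving each listed node. The other edges are their
images under $c\mapsto\bar c$.

The appendix also assigns a value $F(c)$ to each listed node, and we set
$F(\bar c)=40675-F(c)$. Every listed edge $\arr{cc'}$ satisfies
$|F(c)-F(c')|\le|cc'|$, and by symmetry so does every edge of $Y_4$. Hence
$d(a,b)\ge F(b)-F(a)=40675$, while $|ab|<10001$.
\end{proof}

\section{Conclusion}
The worst-case stretch factor of $Y_4$ is greater than $4.067$ and at most
$3+\sqrt2$. Its exact value remains open, and we do not expect either bound to
be tight. The constant $\kappa$ in Lemma~\ref{lem:good} corresponds to an
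infinite nested sequence of crossings like those in Section~\ref{sec:lower}. In
the examples we tried, the empty quarter-disks of the longer edges leave room
for only a few terms of this sequence. A version of Lemma~\ref{lem:good} that
takes these quarter-disks into account may therefore lower the upper bound.

\begin{thebibliography}{9}
\bibitem{BF} D.~Bakhshesh and M.~Farshi. A lower bound on the stretch factor of
Yao graph $Y_4$. \emph{Scientia Iranica D}, 29(6):3244--3248, 2022.

\bibitem{Barba} L.~Barba, P.~Bose, M.~Damian, R.~Fagerberg, W.~L. Keng,
J.~O'Rourke, A.~van Renssen, P.~Taslakian, S.~Verdonschot, and G.~Xia. New and
improved spanning ratios for Yao graphs. \emph{Journal of Computational
Geometry}, 6(2):19--53, 2015.

\bibitem{BGHP} N.~Bonichon, C.~Gavoille, N.~Hanusse, and L.~Perkovi\'c. Tight
stretch factors for $L_1$- and $L_\infty$-Delaunay triangulations.
\emph{Computational Geometry}, 48(3):237--250, 2015.

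\bibitem{BDD} P.~Bose, M.~Damian, K.~Dou\"ieb, J.~O'Rourke, B.~Seamone, M.~Smid,
and S.~Wuhrer. $\pi/2$-angle Yao graphs are spanners. arXiv:1001.2913, 2010.
Journal version: \emph{International Journal of Computational Geometry \&
Applications}, 22(1):61--82, 2012.

\bibitem{BHST} P.~Bose, D.~Hill, M.~Smid, and T.~Tuttle. On the spanning and
routing ratios of the Yao-four graph. In \emph{Proc.\ ISAAC 2024}, LIPIcs 322,
pages 15:1--15:17, 2024.

\bibitem{DN} M.~Damian and N.~Nelavalli. Improved bounds on the stretch factor
of $Y_4$. arXiv:1602.05481, 2016.

\bibitem{Yao} A.~C.-C. Yao. On constructing minimum spanning trees in
$k$-dimensional spaces and related problems. \emph{SIAM Journal on Computing},
11(4):721--736, 1982.
\end{thebibliography}

\section{Appendix}
\subsection{Data for Theorem~\ref{thm:lower}}
The last four columns give the head of the edge in each quadrant. A dash marks a
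quadrant without nodes. No two of the $28$ nodes share a coordinate and there
are no ties, so the graph does not depend on any convention.

\begin{center}
\begin{tabular}{c|rr|r|cccc}
node & $x$ & $y$ & $F$ & $Q_1$ & $Q_2$ & $Q_3$ & $Q_4$\\ \hline
$a$   & $0$     & $0$     & $0$     & $u$   & $\bar p_3$ & $\bar p_4$ & $\bar q_1$\\
$u$   & $1$     & $9999$  & $9999$  & $q_4$ & $q_3$ & $\bar p_3$ & $p_1$\\
$p_1$ & $14140$ & $9998$  & $24138$ & --    & $q_1$ & $p_2$ & $p_6$\\
$p_2$ & $14139$ & $3380$  & $30756$ & $p_1$ & $q_1$ & $p_3$ & $p_5$\\
$p_3$ & $14138$ & $-1963$ & $36099$ & $p_4$ & $b$   & $\bar u$ & --\\
$p_4$ & $15343$ & $2$     & $35334$ & --    & $p_5$ & $p_3$ & --\\
$p_5$ & $15342$ & $3379$  & $31957$ & --    & $p_2$ & $p_3$ & $p_4$\\
$p_6$ & $15341$ & $9997$  & $25339$ & --    & $p_1$ & $p_2$ & $p_5$\\
$q_1$ & $9997$  & $14140$ & $26536$ & --    & $q_6$ & $q_2$ & $p_1$\\
$q_2$ & $3380$  & $14139$ & $19921$ & $q_1$ & $q_5$ & $q_3$ & $p_1$\\
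$q_3$ & $-1963$ & $14138$ & $14580$ & $q_4$ & --    & $\bar p_3$ & $u$\\
$q_4$ & $2$     & $15342$ & $15342$ & --    & --    & $q_3$ & $q_5$\\
$q_5$ & $3379$  & $15341$ & $18719$ & --    & $q_4$ & $q_3$ & $q_2$\\
$q_6$ & $9996$  & $15340$ & $25336$ & --    & $q_5$ & $q_2$ & $q_1$
\end{tabular}
\end{center}

The close comparisons among nearest neighbors are the following.
\begin{align*}
|au|^2=99980002&<100000001=|ab|^2,\\
|up_1|^2=199911322,\quad |a\bar q_1|^2=199911330&<199940005=|ub|^2=|a\bar u|^2,\\
|p_2p_3|^2=|a\bar p_4|^2=28547650&<28548962=|p_2b|^2=|a\bar p_2|^2,\\
|uq_4|^2=|q_2q_3|^2=28547650&<28557241=|uq_2|^2.
\end{align*}
For every listed edge other than $a\bar p_3$, $p_3b$ and $uq_3$, the difference
of the values of $F$ is at most the larger of the two coordinate differences.
For $a\bar p_3$ and $p_3b$, the difference is $4576$ and the length is
$\sqrt{4138^2+1964^2}>4580$. For $uq_3$, the difference is $4581$ and the length
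is $\sqrt{4139^2+1964^2}>4581$.

\end{document}
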